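\documentclass[11pt]{article}
\usepackage{palatino}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bS}{{\bf S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\allowdisplaybreaks

\title{The Generic Capacity of $K$-User Linear Computation Broadcast\\ for All Dimensions and All Large Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In linear computation broadcast (LCBC), a server holds $d$-dimensional data over $\F_q$ and sends one message to $K$ users. User $k$ knows $m_k'$ linear combinations of the data and wants $m_k$ others. Yao and Jafar found the optimal broadcast cost of almost all instances when the users have equal dimensions $(m,m')$, their number is at least $d/\gcd(d,m+m')$, and $q$ grows with the characteristic fixed. We remove all three restrictions. For every $K,d,m_k,m_k'$, the optimal cost of a random instance converges in probability, as $q\to\infty$ through arbitrary prime powers, to a value $\Delta_g$ that we express through sums of orthogonal projections and that can be computed in time polynomial in $K$ and $d$. This proves their conjecture that the generic capacity always exists, and shows that it does not depend on the characteristic. In the symmetric case $\Delta_g=\max_{\alpha\in\Sigma_K}\min\{\alpha m,\,d-\alpha m'\}$, where $\Sigma_K$ is the explicitly known set of scalars $\alpha$ for which $\alpha I$ is a sum of $K$ orthogonal projections. The gap to $\Delta_g$ is at most an inverse power of $\log q$. We show that it can be as large as a constant times $1/\log q$, and that over prime fields linear codes can miss $\Delta_g$ by a constant.
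\end{abstract}

\section{Introduction}
When a network is used for computation, its nodes usually hold results of earlier computations on the same data. A basic question is how much communication this side-information saves. Linear computation broadcast (LCBC), introduced by Sun and Jafar \cite{SJ}, poses the question in a one-to-many network. A server has all the data, each of $K$ users knows some linear functions of it and wants some others, and a single broadcast must serve everyone.

The capacity of every instance is known for two users \cite{SJ} and for three \cite{YJ3}. Later work includes an achievable scheme for $K$ users \cite{MT}, a wireless model \cite{TJ}, and bounds for non-linear functions \cite{MVD}. Since index coding is a special case, a formula for all instances with many users is not expected. Yao and Jafar \cite{YJ} therefore proposed the \emph{generic} capacity $C_g=1/\Delta_g$, the capacity of almost all instances with given dimensions over a large field. They studied the symmetric case, in which every user has $m'$ dimensions of side-information and $m$ of demand, over $\F_{p^n}$ with $p$ fixed and $n\to\infty$. Their main theorem gives $\Delta_g=dm/(m+m')$ for $d>m+m'$, provided that $K\ge d/\gcd(d,m+m')$. They also settled $K\le3$ and $m=m'=1$, and bounded the remaining symmetric cases within a factor of $2$. They conjectured that the generic capacity always exists. They left open the asymmetric case, the dependence on $p$, and the case of large prime fields.

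A small example shows what is missing. Let $K=4$, $d=7$, $m=2$ and $m'=3$. If $\alpha$ users pool their knowledge, they need $\min\{\alpha m,d-\alpha m'\}$ symbols, and the best integer $\alpha$ gives the lower bound $2$. The alignment scheme of \cite{YJ} costs $14/5$. The answer turns out to be $8/3$, which is the cooperation bound for $\alpha=4/3$ users. Certain fractional numbers of users are allowed, and the allowed ones are exactly the scalars $\alpha$ for which $\alpha I$ is a sum of four orthogonal projections.

Our main result, Theorem \ref{thm:main}, determines the generic capacity for all parameters, symmetric or not, along every sequence of growing fields. Theorem \ref{thm:sym} evaluates it in closed form in the symmetric case. Both rest on Theorem \ref{thm:fixed}, which needs much less genericity. The subspaces that the users must end up knowing may be arbitrary, and only the position of the side-information inside them has to be generic. One might hope that almost all instances have cost exactly $\Delta_g$ once $q$ is large, or that linear codes suffice. Theorem \ref{thm:limits} disproves both.

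The closest work besides \cite{YJ} is that of Sun \cite{Sun} on a different model, in which $K$ users send separate messages to one server. He determines its generic capacity in the symmetric case, for $q\to\infty$ through arbitrary prime powers. His scheme, asymptotic set alignment, keeps bins large while confining their differences to a small set. His converse uses the geometry of $K$ generic subspaces, and his capacity curve changes shape between $K\le3$, $K=4$ and $K\ge5$. Our scheme follows the same principle, and Theorem \ref{thm:sym} is a broadcast counterpart of his curve. Theorems \ref{thm:main} and \ref{thm:fixed} go further in treating unequal dimensions and arbitrary subspaces. For this we align on nested sets along a flag, and show that the same flags give the converse.

Several other ideas are borrowed. Alignment by monomials is due to Cadambe and Jafar \cite{CJ}, its arithmetic form to Motahari et al.\ \cite{Mot}, and Con and Tamo \cite{CT} used non-linear schemes over prime fields for storage repair. Our converse combines functional submodularity \cite{Tao,YJ3} with a Harder--Narasimhan filtration \cite{HN}. The resulting inequality is an entropy form of Christ's Brascamp--Lieb theorem for finite abelian groups \cite{Christ}. The passage from generic subspaces to Hermitian matrices follows ideas of Schofield \cite{Sch}, Crawley-Boevey \cite{CB}, King \cite{King} and Klyachko \cite{Kly}; see also \cite{BLR}. We give the proofs of the versions that we need.

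\section{Notation}
We write $[a:b]=\{a,\dots,b\}$, $[K]=[1:K]$, $A_{[K]}=(A_1,\dots,A_K)$ and $(x)^+=\max\{x,0\}$. The field is $\F=\F_q$, with $q=p^n$ and $p$ prime. The column span of a matrix $M$ is $\langle M\rangle$. Entropies are in $q$-ary units. Constants in $O(\cdot)$ depend only on $K$ and $d$.

A \emph{projection} is always an orthogonal projection on a complex space. If $B$ is Hermitian with eigenvalues $b_1,\dots,b_d$, then
\[
\tr\min(B,I)=\sum_i\min\{b_i,1\},\qquad \tr(B-I)^+=\sum_i(b_i-1)^+ .
\]
These two quantities add up to $\tr B$, and neither decreases when a positive semidefinite matrix is added to $B$.

\section{Problem Formulation: Linear Computation Broadcast}
\subsection{LCBC$(\F_q,\bv_{[K]},\bv'_{[K]})$}
We use the model of \cite{YJ}. An instance $\Lambda$ consists of matrices $\bv_k\in\F^{d\times m_k}$ and $\bv_k'\in\F^{d\times m_k'}$, $k\in[K]$. A scheme chooses a batch size $L$ and maps the data $\bx\in\F^{d\times L}$ to a broadcast $\bS\in\mathcal S$. For every $\bx$ and $k$, the pair $(\bS,\bx^T\bv_k')$ must determine $\bx^T\bv_k$. The cost of the scheme is $\log_q|\mathcal S|/L$. The infimum of the costs of all schemes is $\Delta^*(\Lambda)$, and the capacity is its reciprocal. A scheme is \emph{linear} if $\bS$ is an $\F_q$-linear function of $\bx$.

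Only the nested subspaces
\[
V_k'=\langle\bv_k'\rangle\ \subset\ U_k=\langle[\bv_k',\bv_k]\rangle\ \subset\ \F^d
\]
matter. For a subspace $W\subset\F^d$, let $\bx^TW$ denote the values $\bx^Tw$, $w\in W$. Thus User $k$ knows $\bx^TV_k'$ and must learn $\bx^TU_k$. Put $\mu_k=\dim U_k-\dim V_k'$.

\subsection{Generic Capacity}
Fix $K,d,m_{[K]},m'_{[K]}$, and let $\Lambda_q$ be the instance whose coefficients are i.i.d.\ uniform in $\F_q$. If $\Delta^*(\Lambda_q)$ converges in probability to a constant $\Delta_g$ as $q\to\infty$ through all prime powers, we call $C_g=1/\Delta_g$ the generic capacity. This asks for more than \cite{YJ}, where $p$ is fixed. Put
\[
u_k=\min\{d,m_k+m_k'\},\qquad \nu_k=\min\{d,m_k'\}.
\]
With probability $1-O(1/q)$, we have $\dim U_k=u_k$ and $\dim V_k'=\nu_k$ for all $k$. Given this event, the pairs $(V_k',U_k)$ are independent, and by $GL_d(\F)$-invariance each is uniform among nested pairs with these dimensions.

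\section{Results: Generic Capacity}
\subsection{Arbitrary dimensions}
\begin{theorem}\label{thm:main}
The generic capacity exists for all $K,d,m_{[K]},m'_{[K]}$, and
\begin{equation}\label{eq:main}
\Delta_g=\max\Big\{\tr\min\Big(\sum_{k=1}^Kc_kP_k,\ I\Big)-\sum_{k=1}^Kc_k\nu_k\Big\},
\end{equation}
where the maximum is over real $c_k\ge0$ and projections $P_k$ of rank $u_k$ on $\C^d$. Moreover:
\begin{enumerate}
\item[(a)] There is $\gamma=\gamma(K,d)>0$ such that, with probability $1-O(e^{-\sqrt{\ln q}})$,
\[
\Delta_g\le\Delta^*(\Lambda_q)\le\Delta_g+O\big((\ln q)^{-\gamma}\big).
\]
The upper bound is achieved with $L=1$.
\item[(b)] Multiplying $d$ and all $m_k,m_k'$ by a positive integer $t$ multiplies $\Delta_g$ by $t$.
\item[(c)] $\Delta_g$ is the value of a linear program with $O(Kd^2)$ variables and constraints, where here the implied constant is absolute. It is rational and can be computed in time polynomial in $K$ and $d$.
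\end{enumerate}
\end{theorem}
The proof is in Section \ref{sec:main}.

\subsection{The symmetric case}
Let $\Sigma_1=\{0,1\}$, $\Sigma_2=\{0,1,2\}$ and $\Sigma_3=\{0,1,\frac32,2,3\}$. For $K\ge4$, let
\[
\Sigma_K=\{\alpha_j:j\ge0\}\ \cup\ [\alpha_-,\alpha_+]\ \cup\ \{K-\alpha_j:j\ge0\},
\]
where
\[
\alpha_0=0,\qquad \alpha_{j+1}=\frac K{K-\alpha_j},\qquad \alpha_\pm=\frac{K\pm\sqrt{K^2-4K}}2 .
\]
The sequence $\alpha_j$ begins $0,1,\frac K{K-1},\frac{K-1}{K-2}$ and increases to $\alpha_-$.

\begin{theorem}\label{thm:sym}
If $m_k=m$ and $m_k'=m'$ for all $k$, then for every $K$,
\begin{equation}\label{eq:sym}
\Delta_g=\max_{\alpha\in\Sigma_K}\min\{\alpha m,\ d-\alpha m'\}.
\end{equation}
Explicitly, let $m+m'>0$ and $\rho=d/(m+m')$. Then
\[
\Delta_g=\begin{cases}(d-m')^+,&\rho\le1;\\ \max\{\alpha m,\ d-\beta m'\},&1\le\rho\le K;\\ Km,&K\le\rho,\end{cases}
\]
where $\alpha\le\rho\le\beta$ are the points of $\Sigma_K$ nearest to $\rho$ on each side.
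\end{theorem}
The proof is in Section \ref{sec:sym}.

\subsection{Arbitrary subspaces $U_k$}
For any subspaces $U_{[K]}$ and integers $0\le\mu_k\le\dim U_k$, define
\begin{equation}\label{eq:lp}
\Delta_0=\min\big\{\E\dim W:\ \E\dim(W\cap U_k)\ge\mu_k\ \ \forall k\in[K]\big\}.
\end{equation}
The minimum is over all probability distributions of a random subspace $W\subset\F^d$. This is a finite linear program, and $W=\F^d$ is feasible.

\begin{theorem}\label{thm:fixed}
Fix any $q$, $U_{[K]}$ and $\mu_{[K]}$.
\begin{enumerate}
\item[(a)] For every choice of subspaces $V_k'\subset U_k$ of codimension $\mu_k$, we have $\Delta^*\ge\Delta_0$.
\item[(b)] Let each $V_k'$ be uniform among these subspaces. With probability at least $1-Ke^{-\sqrt{\ln q}}$, there is a scheme with $L=1$ and cost at most $\Delta_0+O((\ln q)^{-\gamma})$, where $\gamma=1/(4Kd^2+12)$.
\end{enumerate}
\end{theorem}
Part (a) is proved in Section \ref{sec:converse} and part (b) in Appendix \ref{app:ach}.

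\subsection{One dimensional case: linear codes and the rate of convergence}
\begin{theorem}\label{thm:limits}
Let $d=3$, $m=m'=1$ and $K\ge4$, so that $\Delta_g=3/2$.
\begin{enumerate}
\item[(a)] With probability $1-O(1/q)$, every linear scheme for $\Lambda_q$, with any batch size, has cost at least $2-\frac1{K-1}\ge\frac53$.
\item[(b)] If $K\ge5$, then with probability $1-O(q^{-1/2})$ we have $\Delta^*(\Lambda_q)\ge\frac32+\frac{\kappa}{\ln q}$, where $\kappa>0$ is an absolute constant.
\end{enumerate}
\end{theorem}
The proof is in Appendix \ref{app:limits}.

\subsection{Observations}
\begin{enumerate}
\item The right side of \eqref{eq:main} does not involve the field. This proves the existence conjecture of \cite{YJ} and shows that the characteristic plays no role. Part (b) of Theorem \ref{thm:main} proves in general the scale invariance that \cite{YJ} observed in the solved cases.

\item The cooperation bound of \cite{YJ} is obtained from \eqref{eq:main} by taking $c_k\in\{0,1\}$ and diagonal $P_k$. The fractional weights supply everything that it misses.

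\item For $m,m'\ge1$, the formula $\Delta_g=dm/(m+m')$ holds if and only if $\rho\in\Sigma_K$. In particular, it holds whenever $\rho>1$ and
\[
K\ge\frac{\rho^2}{\rho-1}.
\]
Unlike the condition $K\ge d/\gcd(d,m+m')$, this one has no arithmetic content. For example, five users suffice for all $\rho\in[1.39,3.61]$, however large $d$ is.

\item As a function of $d$, the symmetric cost is a staircase with finitely many steps for $K\le3$. For $K=4$ we have $\Sigma_4=\{2\}\cup\{2\pm2/j:j\ge1\}$, so the steps accumulate at $\rho=2$. For $K\ge5$ there is a straight segment between two infinite staircases.

\item Theorem \ref{thm:fixed} also covers arbitrary fixed demands $\bv_k$ with uniformly random $\bv_k'$. Given $U_k$ and $\dim V_k'$, the subspace $V_k'$ is then uniform among those that span $U_k$ together with $\bv_k$. These are a $1-O(1/q)$ fraction of all subspaces of $U_k$ of that dimension. Hence $\Delta^*-\Delta_0\to0$ in probability.

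\item The scheme of \cite{YJ} is linear over the subfield $\F_p$. By Theorem \ref{thm:limits}(a), no such scheme can work in general when $q=p$. By Theorem \ref{thm:limits}(b), the error term in Theorem \ref{thm:main}(a) has the right form, up to the value of $\gamma$.
\end{enumerate}

\section{Examples}
\subsection{Example 1: $(q=p,\ K=4,\ d=3,\ m=m'=1)$}
Four generic planes in $\F_p^3$ can be put in a standard position by a change of basis. The users must then learn the pairs
\[
(x_2,x_3),\qquad(x_1,x_3),\qquad(x_1,x_2),\qquad(x_1-x_2,\ x_2-x_3),
\]
and each knows one random linear combination of its pair. Regard $x_i$ as an integer in $[0:p-1]$, let $N=\lfloor p^{1/2-\varepsilon}\rfloor$, and broadcast $\lfloor x_i/N\rfloor$ for $i=1,2,3$. The cost tends to $\frac32+3\varepsilon$.

If two data vectors give the same broadcast, the corresponding pairs differ by a vector in $[-2N:2N]^2$. A given nonzero difference is invisible to the side-information with probability $1/(p+1)$. So for all but a fraction $O(p^{-2\varepsilon})$ of the instances, every user decodes for all data. The general scheme replaces the interval $[0:N-1]$ by sets that grow little under multiplication by the coefficients of the $U_k$.

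\subsection{Example 2: an asymmetric setting}
Let $K=4$, $d=4$, $(m_1,m_1')=(2,1)$, and $(m_k,m_k')=(1,1)$ for $k=2,3,4$. The bounds of \cite{YJ} are $2$ and $8/3$. We show that $\Delta_g=7/3$.

In \eqref{eq:lp}, let $W$ be $0$, $U_1$ or $\F^4$, each with probability $1/3$. Then $\E\dim W=7/3$ and $\E\dim(W\cap U_1)=2$. For $k\ge2$ we have $\dim(U_1\cap U_k)\ge1$, so $\E\dim(W\cap U_k)\ge1$. Hence $\Delta_g\le7/3$.

In \eqref{eq:main}, let $P_1$ project onto coordinates $1,2,3$, and let $P_k$ project onto coordinates $k-1$ and $4$ for $k\ge2$. Then $\frac23P_1+\frac13(P_2+P_3+P_4)=I$. Hence $\Delta_g\ge4-\frac23-1=\frac73$.

\section{Proof of Converse: Theorem \ref{thm:fixed}}\label{sec:converse}
Call a real function $h$ on the subspaces of $\F^d$ a \emph{profile} if $h(0)=0$ and
\begin{align}
0\le h(W')-h(W)&\le\dim W'-\dim W &&\text{for } W\subset W',\label{eq:h1}\\
h(W)+h(W')&\le h(W+W')+h(W\cap W') &&\text{for all } W,W'.\label{eq:h2}
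\end{align}
Given a basis $e_1,\dots,e_d$, write $E_i=\langle e_1,\dots,e_i\rangle$, $E_0=0$, and
\[
J(U)=\{i\in[d]:U\cap E_i\ne U\cap E_{i-1}\}.
\]
Note that $|J(U)\cap[i]|=\dim(U\cap E_i)$. The next lemma is used for both the converse and the scheme.

\begin{lemma}\label{lem:flag}
For every profile $h$ there are a basis $e_1,\dots,e_d$ and numbers $1\ge s_1\ge\dots\ge s_d\ge0$ such that
\[
h(\F^d)=\sum_{i=1}^ds_i,\qquad h(U)\le\sum_{i\in J(U)}s_i\quad\text{for every subspace } U.
\]
\end{lemma}
\begin{proof}
Let $W_0=0$. While $W_{t-1}\ne\F^d$, choose $W_t\supsetneq W_{t-1}$ to maximize the slope
\[
\sigma_t=\frac{h(W_t)-h(W_{t-1})}{\dim W_t-\dim W_{t-1}} .
\]
By \eqref{eq:h1}, $\sigma_t\in[0,1]$. Also $\sigma_{t+1}\le\sigma_t$, since otherwise $W_{t+1}$ would have been a better choice than $W_t$. Choose a basis so that every $W_t$ is one of the $E_i$, and put $s_i=\sigma_t$ for $\dim W_{t-1}<i\le\dim W_t$. Then $h(\F^d)=\sum_is_i$.

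Apply \eqref{eq:h2} to $U\cap W_t$ and $W_{t-1}$, and then use the maximality of $\sigma_t$:
\begin{align*}
h(U\cap W_t)-h(U\cap W_{t-1})&\le h\big((U\cap W_t)+W_{t-1}\big)-h(W_{t-1})\\
&\le\sigma_t\big(\dim(U\cap W_t)-\dim(U\cap W_{t-1})\big).
\end{align*}
Summing over $t$ gives the bound on $h(U)$.
\end{proof}

Now take any scheme, of cost $\Delta$, and let $\bx$ be uniform. Define
\begin{equation}\label{eq:hdef}
h(W)=\frac1LI(\bS;\bx^TW)=\dim W-\frac1LH(\bx^TW\mid\bS).
\end{equation}
Both the mutual information and the conditional entropy are nondecreasing in $W$, which gives \eqref{eq:h1}. The variable $\bx^T(W\cap W')$ is a function of $\bx^TW$ and also of $\bx^TW'$, while $\bx^T(W+W')$ is a function of the two together. Therefore
\[
H(\bx^TW\mid\bS)+H(\bx^TW'\mid\bS)\ge H(\bx^T(W+W')\mid\bS)+H(\bx^T(W\cap W')\mid\bS),
\]
which gives \eqref{eq:h2}. So $h$ is a profile, and $h(\F^d)=H(\bS)/L\le\Delta$. Since User $k$ decodes, $H(\bx^TU_k\mid\bS)=H(\bx^TV_k'\mid\bS)$. That is,
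\begin{equation}\label{eq:decode}
h(U_k)=\mu_k+h(V_k')\ge\mu_k .
\end{equation}

Apply Lemma \ref{lem:flag}, set $s_0=1$ and $s_{d+1}=0$, and let $W=E_i$ with probability $s_i-s_{i+1}$ for $i\in[0:d]$. Then
\[
\E\dim W=\sum_is_i\le\Delta,\qquad \E\dim(W\cap U_k)=\sum_{i\in J(U_k)}s_i\ge h(U_k)\ge\mu_k .
\]
Hence $\Delta\ge\Delta_0$.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
It remains to evaluate $\Delta_0$ for random $U_k$. By linear programming duality,
\begin{equation}\label{eq:dual}
\Delta_0=\max_{c\ge0}\Big\{\sum_kc_k\mu_k-\phi_U(c)\Big\},\qquad
\phi_U(c)=\max_{W\subset\F^d}\Big\{\sum_kc_k\dim(W\cap U_k)-\dim W\Big\}.
\end{equation}

Fix $d$ and $u_{[K]}$, and let $\Omega$ be an algebraically closed field. Consider integer vectors $a=(a_0,a_1,\dots,a_K)$ with $0\le a_0\le d$ and $0\le a_k\le\min\{a_0,u_k\}$. Let $Z_a$ be the set of tuples of subspaces $U_k\subset\Omega^d$, $\dim U_k=u_k$, for which some subspace $W$ satisfies
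\[
\dim W=a_0,\qquad \dim(W\cap U_k)\ge a_k\quad\forall k\in[K].
\]
The set $Z_a$ is Zariski closed because Grassmannians are projective. Call $a$ \emph{unavoidable} if $Z_a$ contains every tuple, and define
\begin{equation}\label{eq:phi}
\phi(c)=\max_{a\text{ unavoidable}}\Big\{\sum_kc_ka_k-a_0\Big\}.
\end{equation}
The following lemmas are proved in Appendices \ref{app:field} and \ref{app:spec}.

\begin{lemma}\label{lem:field}
The set of unavoidable vectors does not depend on $\Omega$. If the $U_k\subset\F_q^d$ are independent and uniform of dimensions $u_k$, then with probability $1-O(1/q)$ we have $\phi_U(c)=\phi(c)$ for all $c\ge0$.
\end{lemma}

\begin{lemma}\label{lem:spec}
Let $B=\sum_kc_kP_k$, where $P_k$ ranges over the projections of rank $u_k$ on $\C^d$.
\begin{enumerate}
\item[(i)] For all $c\ge0$, we have $\phi(c)=\min_{P_{[K]}}\tr(B-I)^+$.
\item[(ii)] If all $c_k>0$, every tuple $P_{[K]}$ that minimizes $\tr B^2$ attains the minimum in (i) and satisfies $BP_k=P_kB$ for all $k$.
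\item[(iii)] Multiplying $d$ and all $u_k$ by a positive integer $t$ multiplies $\phi$ by $t$.
\end{enumerate}
\end{lemma}

By \eqref{eq:dual} and Lemma \ref{lem:field}, with probability $1-O(1/q)$ the value $\Delta_0$ of the instance $\Lambda_q$ equals the constant
\begin{equation}\label{eq:concave}
\max_{c\ge0}\Big\{\sum_kc_k(u_k-\nu_k)-\phi(c)\Big\}.
\end{equation}
Since $\sum_kc_ku_k=\tr B$, Lemma \ref{lem:spec}(i) shows that this constant is the right side of \eqref{eq:main}. Applying Theorem \ref{thm:fixed} conditionally on $U_{[K]}$ proves (a), and with it the existence and value of $\Delta_g$. Part (b) follows from \eqref{eq:concave} and Lemma \ref{lem:spec}(iii).

For (c) we use the theorem of Knutson and Tao \cite{KT,KT2}. Three nonincreasing vectors in $\mathbb R^d$ are the spectra of Hermitian matrices $X$, $Y$ and $X+Y$ if and only if a real hive with the corresponding boundary values exists. This is an explicit system of $O(d^2)$ linear constraints, in the three vectors and $O(d^2)$ further variables, with coefficients $0,\pm1$.

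Take as variables the $c_k\ge0$ and nonincreasing vectors $b^{(1)},\dots,b^{(K)}$, and put $b^{(0)}=0$. For each $k$, impose the hive constraints on
\[
b^{(k-1)},\qquad(\underbrace{c_k,\dots,c_k}_{u_k},0,\dots,0),\qquad b^{(k)}.
\]
A Hermitian matrix is determined up to unitary conjugation by its spectrum. By induction on $k$, the feasible $b^{(k)}$ are therefore exactly the spectra of the sums $c_1P_1+\dots+c_kP_k$. Finally, maximize $\sum_iz_i-\sum_kc_k\nu_k$ subject to $z_i\le1$ and $z_i\le b_i^{(K)}$ for $i\in[d]$. The value is \eqref{eq:main}.\qed

\section{Proof of Theorem \ref{thm:sym}}\label{sec:sym}
We use the following result of Kruglyak, Rabanovich and Samoilenko \cite{KRS,KRS2}: \emph{there are $K$ projections on a nonzero finite-dimensional space with sum $\alpha I$ if and only if $\alpha$ is a rational point of $\Sigma_K$.}

The set $\Sigma_K$ is closed, and its rational points are dense in it. Also, $\Sigma_K\setminus\{0\}\subset[1,K]$ is invariant under $\alpha\mapsto K/\alpha$. For $K\le3$ this is seen directly. For $K\ge4$ it follows from $K/\alpha_{j+1}=K-\alpha_j$ and $\alpha_-\alpha_+=K$.

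Put $u=m+m'$. The case $u=0$ is trivial. The quantity $\min\{\alpha m,d-\alpha m'\}$ equals $\alpha m$ for $\alpha\le\rho$ and $d-\alpha m'$ for $\alpha\ge\rho$, so the two formulas in the theorem agree. If $u\ge d$, then every $P_k=I$ and \eqref{eq:main} gives $(d-m')^+$. Assume from now on that $0<u<d$.

\subsection{Lower bound}
Let $\alpha\in\Sigma_K$ be rational and nonzero. Choose projections $Q_1,\dots,Q_K$ on some $\C^N$ with sum $(K/\alpha)I$. The direct sum of the $K$ cyclic shifts of this tuple consists of $K$ projections on $\C^{KN}$ with sum $(K/\alpha)I$, all of rank $KN/\alpha$.

By Theorem \ref{thm:main}(b), we may scale the parameters so that $d'=\min\{d,\alpha u\}$ is a multiple of $KN$. Further direct sums then give projections of rank $d'/\alpha\le u$ on $\C^{d'}\subset\C^d$, with sum $(K/\alpha)I_{d'}$. Enlarge each to a projection $P_k$ of rank $u$ on $\C^d$, and take $c_k=\alpha/K$. Then \eqref{eq:main} gives
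\[
\Delta_g\ge d'-\alpha m'=\min\{d-\alpha m',\ \alpha m\}.
\]
By density this holds for all nonzero $\alpha\in\Sigma_K$, and it is trivial for $\alpha=0$.

\subsection{Upper bound}
If $\rho\ge K$, sending each demand separately gives $\Delta_g\le Km$. Otherwise, let $\alpha\le\rho\le\beta$ be the nearest points of $\Sigma_K$. By \eqref{eq:phi}, the objective in \eqref{eq:concave} is concave and symmetric in $c$, so it has a maximizer with all $c_k$ equal. Choose $P_{[K]}$ to minimize $\tr B_1^2$, where $B_1=\sum_kP_k$. By Lemma \ref{lem:spec}(ii), this one tuple is optimal for every common value $c$ of the $c_k$. Thus
\[
\Delta_g=\max_{c\ge0}f(c),\qquad f(c)=\tr\min(cB_1,I)-Kcm'.
\]
For $c\le\alpha/K$ we have $f(c)\le c\tr B_1-Kcm'=Kcm\le\alpha m$. For $c\ge\beta/K$ we have $f(c)\le d-\beta m'$.

The function $f$ is piecewise affine, with breakpoints $c=1/b$ for the nonzero eigenvalues $b$ of $B_1$. Each eigenspace of $B_1$ is invariant under all the $P_k$, which restrict to projections on it. Hence $b\in\Sigma_K$, and so $K/b\in\Sigma_K$. As $\Sigma_K$ has no point strictly between $\alpha$ and $\beta$, the function $f$ is affine on $[\alpha/K,\beta/K]$. There it is bounded by its values at the endpoints. Therefore $\Delta_g\le\max\{\alpha m,d-\beta m'\}$.\qed

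\section{Conclusion}
The generic capacity of LCBC exists for all dimensions, is the same over all large fields, and can be computed efficiently. The converse and the scheme meet because both reduce to one object, a flag of subspaces with a fraction $s_i$ of a symbol assigned to each step.

We have not determined the best exponent $\gamma$ in the rate of convergence, or the generic cost of linear codes over prime fields. Instances in which the side-information sits in special position inside $U_k$, such as those of index coding, obey the converse of Theorem \ref{thm:fixed} but need not attain it.

\appendix
\section{Theorem \ref{thm:fixed}: Proof of Achievability}\label{app:ach}
We may assume that $q$ is larger than a constant depending on $K$ and $d$, since sending all the data costs $d$. Steps 1--3 use only $U_{[K]}$ and $\mu_{[K]}$. The random $V_k'$ enter in Step 4.

\subsection*{Step 1: A flag}
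Let $W$ be optimal in \eqref{eq:lp}. The function $h(U)=\E\dim(W\cap U)$ is a profile, where \eqref{eq:h2} follows from $(W\cap U)+(W\cap U')\subset W\cap(U+U')$. Lemma \ref{lem:flag} gives a basis $e_i$ and numbers $s_i$ such that, with $J_k=J(U_k)$ and $n_k=\dim U_k-\mu_k$,
\begin{equation}\label{eq:levels}
\sum_is_i=\Delta_0,\qquad\sum_{j\in J_k}(1-s_j)\le n_k .
\end{equation}
For $j\in J_k$, choose a vector
\[
b_{kj}=\sum_{i\le j}a_{kji}e_i\in U_k,\qquad a_{kjj}\ne0 .
\]
These vectors form a basis of $U_k$. Let $\mathcal T\subset\F$ consist of $0$, $1$ and all the $a_{kji}$. It has at most $\tau=Kd^2+2$ elements, and $\gamma=1/(4\tau+4)$.

\subsection*{Step 2: A small set that is almost invariant}
Let $G_0=\{0,1\}$ and
\[
G_{j+1}=\Big\{\sum_{i=1}^da_i(g_i-g_i'):\ a_i\in\mathcal T,\ g_i,g_i'\in G_j\Big\}.
\]
Then $0\in G_j\subset G_j-G_j\subset G_{j+1}$. By induction, each element of $G_j$ is the value, at the elements of $\mathcal T$, of an integer polynomial in $\tau$ variables with degree at most $j$ and coefficients in $[-(2d)^j,(2d)^j]$. Counting these polynomials gives
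\[
\log_2|G_j|\le(j+1)^{\tau+1}\log_2(4d).
\]

Take $N=\lfloor(\ln q)^{1/(2\tau+2)}\rfloor$. The product of the ratios $\log_2|G_{j+1}|/\log_2|G_j|$ over $0\le j<N$ is $\log_2|G_N|$. Hence one of the ratios is at most
\[
\big((N+1)^{\tau+1}\log_2(4d)\big)^{1/N}=1+O(N^{-1/2}).
\]
For this $j$, put $G=G_j$ and $G'=G_{j+1}$. Then
\begin{equation}\label{eq:folner}
\ln|G'|=O(\sqrt{\ln q}),\qquad \ln|G|\ge\big(1-O((\ln q)^{-\gamma})\big)\ln|G'| .
\end{equation}
No independence among the coefficients $a_{kji}$ was used.

\subsection*{Step 3: The bins}
Let $r=\lfloor\ln q/\ln|G'|\rfloor$. The set $(G-G)^r$ has at most $|G'|^r-1<q$ nonzero vectors, and each is orthogonal to a uniform $y\in\F^r$ with probability $1/q$. So there is a $y$ for which the map $(g_1,\dots,g_r)\mapsto\sum_lg_ly_l$ is injective on $G^r$.

Put $\varepsilon=(\ln q)^{-1/2}$ and $r_i=\lfloor(1-\varepsilon)(1-s_i)r\rfloor$, so that $r_1\le\dots\le r_d\le r$. Define
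\[
A=\big\{x\in\F^d:\ x^Te_i\in Gy_1+\dots+Gy_{r_i}\ \ \forall i\in[d]\big\},
\]
where an empty sum is $\{0\}$. Then $|A|=\prod_i|G|^{r_i}$. By \eqref{eq:folner}, $r\log_q|G|\ge1-O((\ln q)^{-\gamma})$ and $\log_q|G|=O(\varepsilon)$. With \eqref{eq:levels}, this gives
\[
\log_q|A|\ge d-\Delta_0-O((\ln q)^{-\gamma}).
\]

Choose $M=\lceil d\,q^d\ln q/|A|\rceil$ translates of $A$ independently and uniformly. The expected number of uncovered points is $q^d(1-|A|/q^d)^M<1$, so some choice covers $\F^d$. The server sends the index of the first translate that contains $\bx$. The cost is
\[
\log_qM\le\Delta_0+O((\ln q)^{-\gamma}).
\]

\subsection*{Step 4: Decoding}
Two data vectors with the same index differ by some $z\in A-A$. User $k$ therefore decodes for all data if every $z\in A-A$ with $z^TV_k'=0$ also has $z^TU_k=0$.

Let $z\in A-A$ and $j\in J_k$. For $i\le j$ we have $r_i\le r_j$, and $0\in G$. So we can write $z^Te_i=\sum_{l\le r_j}(g_{il}-g_{il}')y_l$ with $g_{il},g_{il}'\in G$. Hence
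\[
z^Tb_{kj}=\sum_{l\le r_j}\Big(\sum_{i\le j}a_{kji}(g_{il}-g_{il}')\Big)y_l\ \in\ G'y_1+\dots+G'y_{r_j}.
\]
The last set has at most $|G'|^{r_j}\le q^{(1-\varepsilon)(1-s_j)}$ elements. By \eqref{eq:levels}, the vectors $z\in A-A$ therefore induce at most $q^{(1-\varepsilon)n_k}$ distinct linear functionals on $U_k$.

If $n_k=0$, only the zero functional occurs, and User $k$ decodes. If $n_k\ge1$, a fixed nonzero functional vanishes on the uniform $n_k$-dimensional subspace $V_k'$ with probability
\[
\frac{q^{\mu_k}-1}{q^{\mu_k+n_k}-1}\le q^{-n_k}.
\]
So User $k$ fails with probability at most $q^{-\varepsilon}=e^{-\sqrt{\ln q}}$. A union bound over the users completes the proof.\qed

\section{Proof of Lemma \ref{lem:field}}\label{app:field}
\emph{Independence of $\Omega$.} The condition $\dim(W\cap U_k)\ge a_k$ defines a Schubert variety in the Grassmannian of $a_0$-dimensional subspaces $W$. Its class depends only on $d,u_k,a_0,a_k$. Kleiman's theorem \cite{Kle} states that, in any characteristic, general translates of subvarieties of a homogeneous variety meet in the expected dimension or not at all. A nonzero effective cycle on a projective variety has a nonzero class. So for general $U_{[K]}$, the $K$ Schubert varieties meet if and only if the product of their classes is nonzero. As $Z_a$ is closed, this is also the criterion for $a$ to be unavoidable. The product is computed by the Littlewood--Richardson rule, which is the same over every field \cite[Section 14.7]{Ful}.

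\emph{Random subspaces.} Represent $U_k$ by a $d\times u_k$ matrix. For given $a$, consider the pairs consisting of $K$ such matrices and a subspace $W$ of dimension $a_0$, such that the $k$th matrix has rank at most $u_k-a_k$ modulo $W$ for every $k$. They form a closed subscheme of the product of an affine space and a Grassmannian over $\mathbb Z$. Its projection to the affine space is closed. Hence one finite list of integer polynomials cuts out $Z_a$, among full-rank matrices, over every $\Omega$.

If $a$ is not unavoidable, then for each $p$ some polynomial in the list is nonzero modulo $p$. By the Schwartz--Zippel lemma, a uniform tuple over $\F_q$ lies in $Z_a$ with probability $O(1/q)$, uniformly in $p$. There are finitely many $a$. So with probability $1-O(1/q)$, the tuple lies in $Z_a$ only for unavoidable $a$. On this event, for every $c\ge0$, the maximum of
\[
g(W)=\sum_kc_k\dim(W\cap U_k)-\dim W
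\]
over subspaces $W\subset\overline\F^{\,d}$ equals $\phi(c)$. Here $\overline\F$ is the algebraic closure, and the $U_k$ are extended to it.

\emph{Descent to $\F_q$.} The function $g$ satisfies \eqref{eq:h2}, so a sum of two maximizers is a maximizer. There is thus a unique maximizer of largest dimension. The map $x\mapsto x^q$ fixes each $U_k$, so it fixes this maximizer, whose reduced echelon basis must then have entries in $\F_q$. Therefore $\phi_U(c)=\phi(c)$.\qed

\section{Proof of Lemma \ref{lem:spec}}\label{app:spec}
We take $\Omega=\C$ and write $U_k$ for the range of $P_k$.

Let $a$ be unavoidable, and let $P_{[K]}$ be arbitrary. Choose $W$ as in the definition of $Z_a$, and let $\Pi$ be the projection onto $W$. Then $\tr\Pi P_k\ge\dim(W\cap U_k)\ge a_k$, so
\[
\sum_kc_ka_k-a_0\le\tr\Pi(B-I)\le\tr(B-I)^+ .
\]
This proves ``$\le$'' in (i). Both sides of (i) are continuous in $c$, so for the rest we may assume that all $c_k>0$.

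Let $P_{[K]}$ minimize $\tr B^2$. Replace one $P_k$ by $e^{tY}P_ke^{-tY}$, with $Y$ skew-Hermitian. The derivative of $\tr B^2$ at $t=0$ is $2c_k\tr(Y[P_k,B])$, and it must vanish. Taking $Y=[P_k,B]$ shows that $P_k$ commutes with $B$.

Now let $W$ be the sum of the eigenspaces of $B$ with eigenvalue greater than $1$, and let $\Pi$ be the projection onto $W$. It commutes with every $P_k$. Put $a_0=\dim W$ and $a_k=\dim(W\cap U_k)$. Then
\[
\tr(B-I)^+=\tr\Pi(B-I)=\sum_kc_ka_k-a_0 .
\]
So (i) and (ii) follow once we show that $a$ is unavoidable.

\emph{An independence property.} Let $\mathcal N_k$ be the space of matrices that map $W\cap U_k$ into $W^\perp\cap U_k^\perp$ and vanish on $(W\cap U_k)^\perp$. We claim that the sum $\mathcal N_1+\dots+\mathcal N_K$ is direct. If not, there are $X_k\in\mathcal N_k$, not all zero, with $\sum_kc_kX_k=0$. Conjugating $P_k$ by the unitary matrix $e^{t(X_k-X_k^*)}$ gives
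\[
P_k(t)=P_k+t(X_k+X_k^*)+t^2(X_kX_k^*-X_k^*X_k)+O(t^3).
\]
The first-order terms cancel in $B(t)=\sum_kc_kP_k(t)$. Hence
\[
\tr B(t)^2=\tr B^2+2t^2\sum_kc_k\big(\tr BX_kX_k^*-\tr BX_k^*X_k\big)+O(t^3).
\]
The positive semidefinite matrices $X_kX_k^*$ and $X_k^*X_k$ have the same trace. The first is supported on $W^\perp$, where the eigenvalues of $B$ are at most $1$. The second is supported on $W$, where they exceed $1$. So the coefficient of $t^2$ is negative, which contradicts minimality.

\emph{Independence implies that $a$ is unavoidable.} Consider the map
\[
(g,g_1,\dots,g_K)\mapsto(gg_1U_1,\dots,gg_KU_K),
\]
where $g,g_k\in GL_d(\C)$ and $g_kW=W$. Its image lies in $Z_a$, with witness $gW$. Its differential at the identity is
\[
(Y,Y_1,\dots,Y_K)\mapsto\big((I-P_k)(Y+Y_k)P_k\big)_{k\in[K]},\qquad Y_kW\subset W,
\]
with values in $\bigoplus_k\mathrm{Hom}(U_k,U_k^\perp)$.

Since $\Pi$ commutes with $P_k$, the space $\mathrm{Hom}(U_k,U_k^\perp)$ splits into four blocks, according to whether the source and the target lie in $W$ or in $W^\perp$. One block is $\mathcal N_k$, and the choice of $Y_k$ fills the other three. The map that sends $Y$ to its orthogonal projections on $\mathcal N_1,\dots,\mathcal N_K$ is onto $\bigoplus_k\mathcal N_k$, because its adjoint $(X_k)\mapsto\sum_kX_k$ is injective.

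The differential is therefore surjective, and $Z_a$ contains a nonempty Euclidean open set. Being Zariski closed in a product of Grassmannians, $Z_a$ is everything. This proves (i) and (ii).

\emph{Scaling.} The last argument used only that $\Pi$ commutes with the $P_k$ and that the $\mathcal N_k$ are independent. Both properties pass to $P_k\otimes I_t$ and $W\otimes\C^t$, for which $\mathcal N_k$ becomes $\mathcal N_k\otimes\C^{t\times t}$. So $ta$ is unavoidable for the scaled dimensions, and the scaled $\phi$ is at least $t\phi(c)$. Using the projections $P_k\otimes I_t$ in (i) shows that it is at most $t\phi(c)$. This proves (iii).\qed

\section{Proof of Theorem \ref{thm:limits}}\label{app:limits}
View the $U_k$ as lines and the $V_k'$ as points in the projective plane over $\F$. With probability $1-O(1/q)$, the lines are distinct, no three are concurrent, and $V_1'$ lies on no $U_k$ with $k\ge2$. Assume this.

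\subsection{Linear schemes}
The argument is of the eigenspace type used for a different model in \cite{Sun4}. The linear functionals sent by a linear scheme span a subspace $\mathcal R\subset\F^3\otimes\F^L$, and the cost is at least $\dim\mathcal R/L$. Decoding means that
\[
U_k\otimes\F^L\subset\mathcal R+V_k'\otimes\F^L .
\]
So $\mathcal R$ contains a complement $\mathcal R_k$ of $V_k'\otimes\F^L$ in $U_k\otimes\F^L$, and $\dim\mathcal R_k=L$.

Write $V_1'=\langle v'\rangle$ and $U_1=\langle v,v'\rangle$. Then $\mathcal R_1=\{v\otimes y+v'\otimes My:y\in\F^L\}$ for some matrix $M$. For $k\ge2$ we have $U_1\cap U_k=\langle v+\lambda_kv'\rangle$, with distinct $\lambda_k$. Since $\mathcal R_1\cap\mathcal R_k\subset(U_1\cap U_k)\otimes\F^L$,
\[
\dim\ker(M-\lambda_kI)\ge\dim(\mathcal R_1\cap\mathcal R_k)\ge2L-\dim\mathcal R .
\]
Eigenspaces for distinct eigenvalues are independent, so $(K-1)(2L-\dim\mathcal R)\le L$. This is (a).

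\subsection{Arbitrary schemes}
Let $h$ be the profile \eqref{eq:hdef} of any scheme. Put $\delta=h(\F^3)-\frac32$, so that the cost is at least $\frac32+\delta$. Define the \emph{defect} of a subspace by $e(W)=\frac12\dim W-h(W)$. By \eqref{eq:decode}, $e(U_k)\le0$. By \eqref{eq:h2}, for distinct points $R,R'$ and distinct lines $\ell,\ell'$,
\begin{equation}\label{eq:defect}
e(R+R')\le e(R)+e(R'),\qquad e(\ell\cap\ell')\le e(\ell)+e(\ell')+\delta .
\end{equation}
In particular, every point $U_j\cap U_k$ has defect at most $\delta$. The three vertices of the triangle $U_1,U_2,U_3$ span $\F^3$, so \eqref{eq:h2} gives $-\delta=e(\F^3)\le3\delta$. Hence $\delta\ge0$.

We now reach $V_1'$ from the $U_k$ by a short sequence of joins and intersections, using von Staudt's classical constructions of sum and product. Choose affine coordinates $(x,y)$ in which $U_1$ is the $x$-axis, $U_2$ is the $y$-axis, $U_3$ is the line at infinity, and $U_4$ is the line $x+y=1$. Write $[t]$ for the point $(t,0)$, and let $U_1\cap U_5=[z]$.

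Given $U_1,\dots,U_4$, the point $U_1\cap U_5$ is uniform on $U_1$ apart from the three excluded positions. The proper subfields of $\F$ contain at most $2\sqrt q$ elements in total. So $\F_p(z)=\F$ with probability $1-O(q^{-1/2})$, and we assume this too.

The points $[0]$, $[1]$, $[z]$, $(0,1)$, and the points at infinity of $U_1,U_2,U_4$, all have defect at most $\delta$. The line $y=1$ has defect at most $2\delta$. Let $Q_a$ be the point at infinity of the line through $(0,1)$ and $[a]$. By \eqref{eq:defect}, $e(Q_a)\le e([a])+2\delta$.
\begin{enumerate}
\item \emph{Sum.} The vertical line through $[t]$ meets $y=1$ in $(t,1)$. The line through $(t,1)$ and $Q_a$ meets $U_1$ in $[t+a]$. By \eqref{eq:defect},
\[
e([t+a])\le e([t])+e([a])+7\delta .
\]
\item \emph{Product.} The line through $[t]$ parallel to $U_4$ meets $U_2$ in $(0,t)$. The line through $(0,t)$ and $Q_a$ meets $U_1$ in $[ta]$. By \eqref{eq:defect},
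\[
e([ta])\le e([t])+e([a])+5\delta .
\]
\end{enumerate}
Consequently, if $t$ is the value of a formula in $+$ and $\times$ with $N$ leaves from $\{0,1,z\}$, then $e([t])\le8N\delta$.

Every element of $\F_p$ has such a formula with $O(\ln p)$ leaves, by Horner's rule applied to its binary expansion. Every element of $\F$ is a polynomial in $z$ of degree less than $n$ over $\F_p$. By Horner's rule again, it has a formula with $O(n\ln p)=O(\ln q)$ leaves. Hence $e(V_1')\le\kappa'\delta\ln q$ for an absolute constant $\kappa'$.

Finally, the point $R=U_2\cap U_3$ is not on $U_1$. By \eqref{eq:h2} and \eqref{eq:decode},
\[
\tfrac32+\delta=h(\F^3)\ge h(U_1)+h(R)=1+h(V_1')+h(R)\ge2-(\kappa'\ln q+1)\delta .
\]
Therefore $\delta\ge1/(2\kappa'\ln q+4)$, which proves (b).\qed

\end{document}
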